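# Metastability of an arbitrary finite Markov chain: a dimension-free theorem with sharp errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán and Landim described the hierarchy of metastable behaviours of a sequence of reversible Markov chains with comparable rates on a fixed finite set. We prove a quantitative version for a single, arbitrary irreducible finite chain. The time scales are the inverses of the min-max values $\gamma_k$ of the generator in the supremum norm. If $\delta=\gamma_k/\gamma_{k+1}$ is small, the chain has $k$ wells and moves among them as a Markov chain, with error $O(\sqrt\delta)$. The reduced chain predicts the current basin with error $O(\delta\log(1/\delta))$, uniformly in time. All constants are independent of the rates, the number of states and the number of wells. Both error rates are optimal, and the gap condition is necessary.

## 1. Previous results and what is new

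Beltrán and Landim [1, Theorem 2.1] consider irreducible reversible generators $L_N$ on a fixed finite set, with comparable products of rates. They construct time scales $\theta_N(1)\ll\theta_N(2)\ll\cdots$ and, at each scale, disjoint wells and a remainder $\Delta$ with the following properties as $N\to\infty$.

- **(P1), (P2)** The number of wells decreases with the scale, and each well is a union of wells of the previous scale.
- **(P3)** The states of a well have comparable stationary masses.
- **(P4)** The rescaled mean jump rates between wells converge. These rates refer to the *trace process*, obtained by deleting the time spent in $\Delta$.
- **(P5)** Each state of a well is reached from any other in time $o(\theta_N)$.
- **(P6)** The well index of the rescaled trace process converges to a Markov chain.
- **(P7)** The time spent in $\Delta$ is negligible.

Landim and Xu [2] removed reversibility. Theirs is the strongest version of this theorem that I know. Related hierarchies are studied in [3–6]. These are all limit theorems on a fixed state space, under regularity assumptions on the rates. Landim and Xu remark that it is unclear whether their analysis can be adapted to a single fixed chain.

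Several results cover other aspects of the problem.

- Landim, Marcondes and Seo [7] characterize Markovian model reduction on growing spaces by a resolvent condition. The wells, the time scale and the limit generator are given in advance.
- Exponential exit laws from a given trap, without reversibility, are proved in [8].
- Non-asymptotic reductions of reversible chains are constructed in [9, 10].
- Berglund [11] proves a uniform-in-time reduction for small-noise maps with finitely many attractors, under large deviation and positivity assumptions.
- Kitaev [12] proves a dimension-free factorization of almost idempotent channels. Li, Lin and Ragone [13] derive reduced dynamics from it. Their constants depend on the number of slow modes, and their error bound grows linearly in time.

This paper adds the following.

1. It constructs the wells, the time scales and the hierarchy for **one arbitrary chain**, with no reversibility, comparability or limit (Theorems 1 and 2).
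2. All errors have **universal constants**, so the numbers of states and wells may grow at any speed.
3. The reduction holds **uniformly in time**, and the error rates are **optimal** (Theorem 4).
4. The single hypothesis is **necessary**, and it follows from a polynomial gap between eigenvalues (Theorem 3).

The conclusions (P1)–(P7) in the settings of [1, 2] follow as Corollary 5. In large wells (P3) and (P5) can fail, and parts (e) and (c) of Theorem 1 replace them. I have not optimized the constants.

## 2. Results

Let $L$ be an irreducible generator on a set $E$ of $n$ states. Let $X_t$ be the chain and $\mu$ its invariant law, and put
$$P_t=e^{tL},\qquad G_\alpha=\alpha(\alpha-L)^{-1}\quad(\alpha>0).$$
Thus $G_\alpha$ is stochastic and $LG_\alpha=G_\alpha L=\alpha(G_\alpha-I)$.

Functions carry the supremum norm and measures the $\ell^1$ norm. The norm of a matrix is its largest absolute row sum. The letters $c,C$ and the symbol $O(\cdot)$ refer to universal positive constants. We write $[k]=\{1,\dots,k\}$.

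Define
$$\gamma_k=\min_{\substack{V\subset\mathbb R^E\\ \dim V=k}}\ \max_{0\ne f\in V}\frac{\|Lf\|}{\|f\|},\qquad 0=\gamma_1<\gamma_2\le\dots\le\gamma_n=\|L\|.$$
These are supremum-norm analogues of the singular values of $L$; see Chatterjee [14] for the second singular value in $L^2$. For $2\le k<n$ put
$$\theta=1/\gamma_k,\qquad \tau=1/\gamma_{k+1},\qquad \delta=\tau/\theta,\qquad \eta=\delta\log(1/\delta).$$

**Theorem 1.** There are universal constants $\delta_0,\varepsilon_0\in(0,1/4)$ with the following property. If $\delta\le\delta_0$, there exist

- a stochastic $E\times[k]$ matrix $A$,
- a stochastic $[k]\times E$ matrix $\pi$ with rows $\pi_i$,
- a generator $Q$ on $[k]$ with $q_i:=-Q_{ii}>0$ and $1/(4\theta)\le\max_iq_i\le2/\theta$,

for which (a)–(f) below hold. Call $E_1,\dots,E_k\subset E$ *$\varepsilon$-wells* if, for all $i$,
$$A(x,i)\ge1-\varepsilon\ \text{ on }E_i,\qquad \pi_i(E_i)\ge1-\varepsilon .$$

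**(a) Wells exist.** The sets $\{x:A(x,i)\ge1-\sqrt\delta\}$ are $\varepsilon$-wells with $\varepsilon=C\sqrt\delta\le\varepsilon_0$.

In (b)–(e), the $E_i$ are any $\varepsilon$-wells with $\delta\le\varepsilon\le\varepsilon_0$. They are disjoint. Let $\Delta$ be the complement of their union, and let $S_i$ be the hitting time of $\bigcup_{j\ne i}E_j$.

**(b) The remainder is negligible.** For all $x$ and $t$,
$$\mathbb E_x\int_0^t1_\Delta(X_s)\,ds\le\varepsilon t+C\tau .$$

**(c) Thermalization.** For all $x$, all functions $g$ and all stopping times $T\le S_i$,
$$\Big|\mathbb E_x\int_0^Tg(X_s)\,ds-\pi_i(g)\,\mathbb E_xT\Big|\le C\tau\|g\|.$$
In particular, the hitting time $T_D$ of any set $D$ satisfies $\mathbb E_x[T_D\wedge S_i]\le C\tau/\pi_i(D)$.

**(d) Markovian transitions.** Let $x\in E_i$. Let $\ell$ be the time spent in $E_i$ before $S_i$, and let $J$ be the index of the well entered at time $S_i$. Then
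$$\sup_{t\ge0}\ \sum_{j\ne i}\Big|\mathbb P_x(\ell\le t,\,J=j)-\frac{Q_{ij}}{q_i}(1-e^{-q_it})\Big|\le C\varepsilon,\qquad |q_i\mathbb E_xS_i-1|\le C\varepsilon .$$

**(e) Masses and mean rates.** The generator $Q$ has a unique invariant law $\bar\mu$. Let $L^{\rm tr}$ be the generator of the trace process, and put
$$r(i,j)=\mu(E_i)^{-1}\sum_{x\in E_i,\,y\in E_j}\mu(x)L^{\rm tr}(x,y).$$
Then
$$\|\mu1_{E_i}-\bar\mu_i\pi_i\|\le C\varepsilon\bar\mu_i,\qquad \sum_{j\ne i}|r(i,j)-Q_{ij}|\le C\varepsilon q_i .$$

**(f) Reduction for all times.** For all $t\ge0$ and $\alpha>0$,
$$\|P_tA-Ae^{tQ}\|\le C\eta,\tag{1}$$
$$\|P_tG_\alpha-Ae^{tQ}\alpha(\alpha-Q)^{-1}\pi\|\le C(\eta+\alpha\tau).\tag{2}$$
Let the *basin* $\Psi(x)$ be an index maximizing $A(x,\cdot)$. For all $x$ and all $t\ge C\tau\log(1/\delta)$,
$$\sum_j\big|\mathbb P_x(\Psi(X_t)=j)-(Ae^{tQ})(x,j)\big|\le C\eta .\tag{3}$$

The errors in (d) and (e) are relative to each well. They remain informative for wells that are much deeper or much lighter than the others.

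**Theorem 2 (hierarchy).** Let $n>k_1>\dots>k_m\ge2$, and put
$$\delta_r=\gamma_{k_r}/\gamma_{k_r+1},\qquad \varepsilon_r=C\sum_{s\le r}\sqrt{\delta_s}.$$
Suppose that every $\delta_r\le\delta_0$ and that $\varepsilon_m\le\varepsilon_0$. Then one can choose $\varepsilon_r$-wells for each $k_r$ so that every well of level $r+1$ is a union of wells of level $r$.

**Theorem 3 (necessity and tests).** Let $2\le k<n$ and $\bar P_t=t^{-1}\int_0^tP_u\,du$.

(i) Suppose there are disjoint sets $E_1,\dots,E_k$, probability measures $\pi_i$ on $E_i$, and times $s,t>0$ such that:

- every row of $\bar P_s$ is within distance $1/2$ of the convex hull of the $\pi_i$;
- $\bar P_t(x,E_i)\ge3/4$ for all $i$ and all $x\in E_i$.

Then $\tau\le s$ and $\theta\ge t/4$, so $\delta\le4s/t$. Conversely, if $\delta\le\delta_0$, such sets and measures exist with $s=C\tau$ and $t=\theta/16$.

(ii) Suppose that $\sigma:=\|G_\alpha-G_\alpha^2\|\le c$, and that exactly $k$ eigenvalues of $L$, counted with multiplicity, have modulus less than $\alpha$. Then $\gamma_k\le C\sigma\alpha$ and $\gamma_{k+1}\ge\alpha/(C\sigma)$.

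(iii) Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $-L$, ordered by increasing modulus. Then
$$\delta\le C\Big(\sum_{j\le k}|\lambda_j|\Big)\Big(\sum_{j>k}|\lambda_j|^{-1}\Big)\le Ck(n-k)\frac{|\lambda_k|}{|\lambda_{k+1}|}.$$

Part (i) says that a small $\delta$ is, up to constants, the best ratio of thermalization time to lifetime over all choices of $k$ wells. Part (iii) assumes nothing about eigenvectors.

**Theorem 4 (sharpness).**

(i) There are reversible three-state chains, with $k=2$ and $\delta\to0$, with the following property. For any disjoint nonempty $E_1,E_2$ and any $Q$, either $\mu(\Delta)\ge c\sqrt\delta$, or the supremum in (d) is at least $c\sqrt\delta$ for some starting point.

(ii) There are chains, with $k=3$ and $\delta\to0$, for which
$$\sup_t\|P_tA-Ae^{tQ}\|\ge c\,\delta\log(1/\delta).$$
This holds for every stochastic $A$ with $\max_xA(x,i)\ge3/4$ for each $i$, and every generator $Q$ on $[3]$ with $\max_iq_i\le2/\theta$.

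A *spanning forest* is an acyclic set of directed edges with at most one edge leaving each state. Its *roots* are the states with no outgoing edge, and its weight is the product of the rates of its edges. Let $w_k$ be the total weight of the forests with $k$ roots.

**Corollary 5.** Let $L_N$ be irreducible generators on a fixed set, with a fixed set of positive rates. Assume, as in [2], that the ratio of any two monomials of equal degree in these rates converges in $[0,\infty]$. Let $k_1>k_2>\cdots$ be the indices $2\le k<n$, if any, for which $w_{k-1}w_{k+1}/w_k^2\to0$. Then (P1)–(P7) hold, with $k_r$ wells at the time scale $\theta_N(r)=w_{k_r}/w_{k_r-1}$.

## 3. From a gap to an exact splitting

Let $\Phi$ be stochastic with $\|\Phi^2-\Phi\|\le\sigma\le1/8$. Since $(2\Phi-I)^2=I-4(\Phi-\Phi^2)$, the binomial series defines
$$\Pi=\tfrac12\Big[I+(2\Phi-I)\big(I-4(\Phi-\Phi^2)\big)^{-1/2}\Big],\qquad \|\Pi-\Phi\|=O(\sigma).\tag{4}$$
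This is the spectral projection of $\Phi$ for the eigenvalues with real part greater than $1/2$. When $\Phi=G_\alpha$, it is the spectral projection of $L$ for the eigenvalues of modulus less than $\alpha$.

**Lemma 6.** Let $\sigma$ be smaller than a universal constant. Let $V$ be the range of $\Pi$ and $k=\dim V$. There are stochastic matrices $W$ and $\nu$, of sizes $E\times[k]$ and $[k]\times E$, and an $E\times[k]$ matrix $H$ with range $V$, such that
$$\nu H=I,\qquad \|H-W\|=O(\sigma),\qquad \Phi^2\ge\tfrac1{10}W\nu\ \text{ entrywise}.$$

Steps 1–3 below give a short proof of the commutative case of Kitaev's factorization [12], and follow his scheme of enlargement and error reduction. Step 4 turns that approximation into an entrywise inequality. For a single well, the link between averaged mixing and minorization is due to Aldous, Lovász and Winkler [15].

*Proof.* Markov's inequality, applied to $\max u-u$, gives the following principle.

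(M) If $\|\Phi u-u\|=O(\sigma)$ and $z$ maximizes $u$, then $\Phi(z,\{u>\max u-1/20\})=1-O(\sigma)$.

*Step 1: a maximal code.* Call a family $(x_i,B_i)_{i\le m}$ a *code* if the sets $B_i$ are disjoint and $\Phi(x_i,B_i)\ge3/4$. Take a code of maximal size $m\ge1$.

Replace $x_i$ by a maximizer of $\Phi1_{B_i}$, and replace $B_i$ by $\{\Phi1_{B_i}>1/2\}$. The new sets are disjoint. By (M), the new code satisfies $\Phi(x_i,B_i)=1-O(\sigma)$. Enlarge $B_1$ so that the $B_i$ partition $E$.

Put $a_i=\Phi1_{B_i}$ and $U_i=\{a_i>1/2\}$. The sets $U_i$ are disjoint, and
$$\Phi(1-a_i)(x_i)=O(\sigma),\qquad \Phi(x_i,U_i)=1-O(\sigma).\tag{5}$$

*Step 2: a function $f\in V$ that vanishes at every $x_i$ is zero.* Suppose not, and normalize so that $\|f\|=f(z)=1$ for some $z$. Put $F=\{f>1/2\}$. By (M), $\Phi(z,F)=1-O(\sigma)$.

If $\Phi(x_i,F)\le1/5$ for all $i$, then $(z,F)$ and the pairs $(x_i,B_i\setminus F)$ form a larger code. Hence $\Phi(x_i,F)>1/5$ for some $i$. By (5), some $y\in F$ has $a_i(y)=1-O(\sigma)$.

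Put $g_\pm=3a_i\pm f$. Then $\|\Phi g_\pm-g_\pm\|=O(\sigma)$, and
$$g_+(y)\ge3.5-O(\sigma),\qquad g_-(x_i)\ge3-O(\sigma).$$
Let $F_+=\{g_+>3.4\}$ and $F_-=\{g_->2.9\}$. Both sets lie in $U_i$. They are disjoint, because $f>0.4$ on $F_+$ and $f<0.1$ on $F_-$.

By (M), maximizers $z_\pm$ of $g_\pm$ satisfy $\Phi(z_\pm,F_\pm)=1-O(\sigma)$. These two pairs and the pairs $(x_j,U_j)$, $j\ne i$, form a code of size $m+1$. This is a contradiction.

*Step 3: factorization.* Let $\chi$ be the matrix with columns $1_{B_i}$, let $a=\Phi\chi$, and let ${\rm ev}f=(f(x_i))_i$. The matrix ${\rm ev}\,\Pi\chi=I+O(\sigma)$ is invertible. With Step 2, this shows that ${\rm ev}:V\to\mathbb R^m$ is bijective. Hence $m=k$ and
$$\Pi=\Pi\chi\,({\rm ev}\,\Pi\chi)^{-1}\,{\rm ev}\,\Pi.$$
Let $\beta_i$ be $\Phi(x_i,\cdot)$ conditioned on $B_i$. By (4), for every $x$,
$$\Big\|\Phi(x,\cdot)-\sum_ia_i(x)\beta_i\Big\|=\sum_i\big\|\Phi(x,\cdot)1_{B_i}-a_i(x)\beta_i\big\|=O(\sigma).\tag{6}$$

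*Step 4: minorization.* Call $i$ *good for $x$* if the $i$-th term of the second sum in (6) is at most $a_i(x)/4$. The other indices carry total weight $\sum a_i(x)=O(\sigma)$. If $i$ is good for $x$, then
$$D\subset B_i,\quad\beta_i(D)\ge1/2\quad\Longrightarrow\quad\Phi(x,D)\ge a_i(x)/4 .$$
Define
$$D_i(y)=\{z\in B_i:\Phi(z,y)\ge\beta_i(y)/2\},\qquad Y_i=\{y\in B_i:\beta_i(D_i(y))\ge1/2\}.$$
For $y\in B_i\setminus Y_i$ we have $\sum_z\beta_i(z)|\Phi(z,y)-\beta_i(y)|\ge\beta_i(y)/4$. Summing over $y$ and using (6) and (5),
$$\tfrac14\beta_i(B_i\setminus Y_i)\le\sum_z\beta_i(z)\|\Phi(z,\cdot)-\beta_i\|\le O(\sigma)+2\beta_i(1-a_i)=O(\sigma).$$
If $i$ is good for $x$ and $y\in Y_i$, then
$$\Phi^2(x,y)\ge\Phi(x,D_i(y))\,\beta_i(y)/2\ge a_i(x)\beta_i(y)/8 .$$

Let $\nu_i$ be $\beta_i$ conditioned on $Y_i$. Let $W(x,\cdot)$ be $(a_i(x))_i$ conditioned on the indices that are good for $x$. The $Y_i$ are disjoint, so
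$$\Phi^2\ge\tfrac18(1-O(\sigma))W\nu\ge\tfrac1{10}W\nu.$$
Finally, $W=a+O(\sigma)$ and $\nu\Pi\chi=I+O(\sigma)$. Take $H=\Pi\chi(\nu\Pi\chi)^{-1}$. ∎

We now apply Lemma 6 in the setting of Theorem 1. Let $\sigma$ be a small universal constant and assume $\delta\le\sigma^2$. The theorem is invariant under a change of time unit, so we may assume that
$$\gamma_{k+1}=1/\sigma,\qquad \gamma_k=\delta/\sigma\le\sigma .$$

**Lemma 7.** The matrix $\Phi=G_2$ satisfies $\|\Phi^2-\Phi\|=O(\sigma)$. The range $V$ of its projection $\Pi$ is $L$-invariant and has dimension $k$, and $\|Lf\|\le2\gamma_k\|f\|$ for $f\in V$.

*Proof.* Let $V_0$ attain the minimum that defines $\gamma_k$. Given $f\notin V_0$, write $f=v+g$, where $v$ is a nearest point of $V_0$. Then $\|v\|\le2\|f\|$.

The space $V_0+\mathbb Rg$ contains some $u\ne0$ with $\|Lu\|\ge\gamma_{k+1}\|u\|$. Since $u\notin V_0$, we may scale it so that $u=g+v'$ with $v'\in V_0$. Then $\|g\|\le\|u\|$ and $\|v'\|\le2\|u\|$. Therefore
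$$\|Lg\|\ge(\gamma_{k+1}-2\gamma_k)\|u\|\ge\|g\|/(2\sigma),$$
which gives
$${\rm dist}(f,V_0)\le2\sigma\big(\|Lf\|+2\sigma\|f\|\big).$$

Since $\|L\Phi\|\le4$, it follows that ${\rm dist}(\Phi h,V_0)=O(\sigma)\|h\|$ for all $h$. For $v\in V_0$ we also have $\|\Phi v-v\|=\frac12\|\Phi Lv\|\le\sigma\|v\|$. These two facts give $\|\Phi^2-\Phi\|=O(\sigma)$.

By (4), $\|\Pi v-v\|=O(\sigma)\|v\|$ on $V_0$. So $\Pi V_0$ has dimension $k$, and every $h\in V$ is within $O(\sigma)\|h\|$ of $\Pi V_0$. If $\Pi V_0$ were a proper subspace of $V$, some unit vector of $V$ would be at distance $1$ from it. Thus $V=\Pi V_0$.

Finally, $\Pi$ commutes with $L$, and $\|L\Pi v\|=\|\Pi Lv\|\le2\gamma_k\|\Pi v\|$ for $v\in V_0$. ∎

Fix $\sigma$ so that both lemmas apply, with $\|H-W\|\le1/8$ and $\|\Pi-\Phi\|\le1/8$. From now on $\tau=\sigma$ is a universal constant, and
$$\gamma_k=O(\delta),\qquad\|H\|\le2,\qquad\|LH\|\le4\gamma_k .$$

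Put $G=G_1$ and $\kappa=1/40$. The resolvent identity $G=\frac12\Phi+\frac12\Phi G$ gives $G\ge\frac14\Phi^2$. Hence
$$G=R+\kappa W\nu,\qquad R\ge0,\qquad R1=1-\kappa .\tag{7}$$
This is a splitting in the sense of Nummelin [16], with $k$ labels. At each step, with probability $\kappa$, the chain with kernel $G$ draws a label $i$ from $W(x,\cdot)$ and restarts from $\nu_i$.

## 4. Proof of Theorem 1(a)–(e)

Let $Z=(I-R)^{-1}=\sum_{r\ge0}R^r$, so that $\kappa Z$ is stochastic. Define
$$A=\kappa ZW,\qquad \pi=\kappa\nu Z,\qquad p=\nu A=\pi W,\qquad Q=\kappa(p-I).$$
Here $A(x,\cdot)$ is the law of the first label, and $p$ is the transition matrix of the labels. The measure $\pi_i$ is the normalized occupation measure between restarts.

By (7), $-LG=I-G=Z^{-1}-\kappa W\nu$. Put $\hat A=GA$ and $\hat\pi=\pi G$. Multiplying out gives the exact identities
$$I-W\pi=-LGZ,\qquad I-A\nu=-ZGL,\tag{8}$$
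$$L\hat A=\hat A-A=WQ,\qquad \hat\pi L=\hat\pi-\pi=Q\nu .\tag{9}$$
Since $\nu H=I$, we get $Q=\hat\pi LH$ and $H-A=-ZGLH$. Therefore
$$\|Q\|\le4\gamma_k,\qquad \|H-A\|+\|\hat A-A\|+\|\hat\pi-\pi\|+\|p-I\|=O(\delta).\tag{10}$$

In particular $\nu\hat A=I+O(\delta)$, so $\|\hat A\phi\|\ge\|\phi\|/2$ for all $\phi\in\mathbb R^k$. Using the range of $\hat A$ in the definition of $\gamma_k$, (9) gives $\gamma_k\le2\|Q\|$. Since $\|Q\|=2\max_iq_i$, the stated bounds on $\max_iq_i$ follow. The positivity of each $q_i$ is proved with (d).

**Proof of (a).** Let $u_i=1-A(\cdot,i)$. From $A=RA+\kappa W$ we get
$$u_i=Ru_i+\kappa(1-W(\cdot,i))\ge Ru_i .$$
So $u_i$ is a nonnegative supermartingale along the killed chain with kernel $R$. Started at $x$, that chain visits $\{u_i>b\}$ with probability at most $u_i(x)/b$. Given a visit, the expected number of visits is at most $1/\kappa$. Thus $\kappa Z1_{\{u_i>b\}}\le u_i/b$. Integrating against $\nu_i$ gives
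$$\pi_i(u_i>b)\le(1-p_{ii})/b\le C\delta/b .$$
Taking $b=\sqrt\delta$ proves (a). Integrating $\min(1,C\delta/b)$ over $0<b<1$ also gives
$$\|\pi A-I\|=2\max_i\pi_i(u_i)=O(\eta).\tag{11}$$

**Proof of (b).** By (8) and Dynkin's formula, every integrable stopping time $T$ satisfies
$$\Big|\mathbb E_x\int_0^T(g-W\pi g)(X_s)\,ds\Big|\le2\|g\|/\kappa .\tag{12}$$
Since $W\pi1_\Delta\le\varepsilon$, this yields
$$\mathbb E_x\int_0^T1_\Delta(X_s)\,ds\le\varepsilon\,\mathbb E_xT+2/\kappa .\tag{13}$$

**Proof of (c).** We have $\kappa\nu\le\pi$. So $\nu_j(E_j)\ge1/2$ once $\varepsilon_0\le\kappa/2$. By (7), for all $y$,
$$\tfrac\kappa2\,(1-W(y,i))\le G\Big(y,\bigcup_{j\ne i}E_j\Big)\le\mathbb E_ye^{-S_i}.$$
The Markov property now gives
$$\mathbb E_x\int_0^{S_i}(1-W(X_s,i))\,ds\le\frac2\kappa\,\mathbb E_x\int_0^{S_i}e^{-(S_i-s)}ds\le\frac2\kappa .$$
Hence, for $T\le S_i$ and $\psi\in\mathbb R^k$,
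$$\Big|\mathbb E_x\int_0^TW\psi(X_s)\,ds-\psi_i\,\mathbb E_xT\Big|\le4\|\psi\|/\kappa .\tag{14}$$
Combining (12) with (14) for $\psi=\pi g$ proves the first claim. For the second, take $g=1_D$ and $T=T_D\wedge S_i$.

**Proof of (d).** Fix $t\in[0,\infty]$, and put
$$F_j(t)=\mathbb P_x(\ell\le t,J=j),\qquad m(t)=\mathbb E_x[\ell\wedge t],$$
$$T=S_i\wedge\inf\Big\{s:\int_0^s1_{E_i}(X_u)\,du>t\Big\}.$$
Then $X_T\in E_J$ if $\ell\le t$, and $X_T\in E_i$ otherwise.

Let $\|\phi\|\le1$ and $\phi_i=0$. On each $E_j$ we have $\hat A\phi=\phi_j+O(\varepsilon)$. Apply Dynkin's formula to $\hat A\phi$, and use (9) and (14) with $\psi=Q\phi$. This gives
$$\sum_{j\ne i}\phi_jF_j(t)=(Q\phi)_i\,\mathbb E_xT+O(\varepsilon).$$
Optimizing over $\phi$, we obtain $\sum_{j\ne i}|F_j(t)-Q_{ij}\mathbb E_xT|\le C\varepsilon$.

For $t=\infty$ this gives $|1-q_i\mathbb E_xS_i|\le C\varepsilon$. In particular $q_i>0$, and $q_i\mathbb E_xT\le2$ for all $t$.

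The difference $\mathbb E_xT-m(t)$ is the mean time spent in $\Delta$ before $T$. By (13), $q_i(\mathbb E_xT-m(t))\le C\varepsilon$. Thus
$$\sum_{j\ne i}|F_j(t)-Q_{ij}m(t)|\le C\varepsilon\qquad(0\le t\le\infty).\tag{15}$$
For almost every $t$,
$$m'(t)=1-\sum_{j\ne i}F_j(t)=1-q_im(t)+O(\varepsilon),$$
and $m(0)=0$. Solving this equation gives $q_im(t)=1-e^{-q_it}+O(\varepsilon)$, uniformly in $t$. Substituting into (15) proves (d).

**Proof of (e).** Put $\bar\mu=\mu W$. By (8) and (9), $\mu=\bar\mu\pi$ and $\bar\mu Q=0$. If $Q\phi=0$, then $\hat A\phi$ is constant by (9). Since $\hat A$ is injective and stochastic, $\phi$ is constant. So $\bar\mu$ is the only invariant law of $Q$.

By (10), $\|W-A\|\le1/8+O(\delta)$. Hence $W(\cdot,i)\ge1/2$ on $E_i$, and $\pi_j(E_i)\le2p_{ji}$. It follows that
$$\|\mu1_{E_i}-\bar\mu_i\pi_i\|\le\varepsilon\bar\mu_i+2\sum_{j\ne i}\bar\mu_jp_{ji}=\varepsilon\bar\mu_i+2\bar\mu_i(1-p_{ii})\le C\varepsilon\bar\mu_i .$$

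Let $L_i$ be the $E_i\times E_i$ block of $L^{\rm tr}$. The restriction of $\mu$ to the wells is invariant for $L^{\rm tr}$, so $\zeta:=-\mu|_{E_i}L_i\ge0$. From $\mu|_{E_i}=\zeta(-L_i)^{-1}$ we get
$$\mu(E_i)=\sum_x\zeta(x)\mathbb E_x\ell,\qquad \mu(E_i)\,r(i,j)=\sum_x\zeta(x)\mathbb P_x(J=j).$$
By (15) with $t=\infty$, we have $q_i\mathbb E_x\ell\ge1/2$, and so
$$\sum_{j\ne i}|\mathbb P_x(J=j)-Q_{ij}\mathbb E_x\ell|\le C\varepsilon q_i\mathbb E_x\ell .$$
Summing against $\zeta$ completes the proof. ∎

## 5. Proof of Theorem 1(f)

Let $M=\nu LH$. Since $V$ is invariant and $H\nu$ is the identity on $V$,
$$LH=HM,\qquad P_tH=He^{tM},\qquad\|M\|\le4\gamma_k,\qquad\|e^{tM}\|=\|\nu P_tH\|\le2 .$$
By (10), the bound (1) follows from
$$\sup_{t\ge0}\|e^{tM}-e^{tQ}\|=O(\eta).\tag{16}$$
A direct use of Duhamel's formula loses a factor $t/\theta$. We avoid this loss by using a martingale structure in the leading error term.

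### Step 1: a factorization

Put
$$M'=M(I-M)^{-1},\qquad\rho=10\gamma_k,\qquad\bar M=M'/\rho,\qquad\bar p=I+Q/\rho .$$
Then $(G-I)H=HM'$ and $\|\bar M\|\le1/2$. The matrix $\bar p$ is stochastic, with $\bar p_{ii}\ge1/2$.

For complex $z$ with $|z|\le\kappa/2$, let $\pi(z)=\kappa\nu(1+z-R)^{-1}$. By (7),
$$(1+z-R)H=H(z-M')+\kappa W.$$
Multiplying on the left by $\pi(z)$ gives
$$\kappa(I-\pi(z)W)=\pi(z)H\,(z-M').$$
For $|w|\le4$, define $D(w)=\pi(\rho w)H$, and define $K(w)$ by
$$(1+w)I-K(w)=\frac\kappa\rho\big(I-\pi(\rho w)W\big)=D(w)(w-\bar M).\tag{17}$$
Both functions are holomorphic. Since $\pi(z)=\pi+O(|z|)$, (10) and (11) give $D(w)=I+O(\eta)$.

Write $p_r=\kappa\nu R^{r-1}W$. These matrices are nonnegative, have row sums $\kappa(1-\kappa)^{r-1}$, and add up to $p$. Moreover $\pi(z)W=\sum_{r\ge1}(1+z)^{-r}p_r$. Taylor expansion gives
$$K(w)=\bar p-w\Xi+O(\delta|w|^2),\qquad \Xi=\kappa\sum_rrp_r-I,\qquad \Xi1=0 .\tag{18}$$

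### Step 2: powers of $K$

The entry $\Xi_{ij}$ vanishes whenever $\bar p_{ij}$ does, and we omit such terms. We claim that
$$\sum_j\Xi_{ij}^2/\bar p_{ij}=O(\eta^2).\tag{19}$$

Let $t_r=\sum_{j\ne i}p_r(i,j)$. Then $\sum_rt_r=O(\delta)$ and $t_r\le(1-\kappa)^{r-1}$. Splitting the sum at $r=40\log(1/\delta)$ gives $\sum_rr^2t_r=O(\delta\log^2(1/\delta))$.

For $j\ne i$ we have $\bar p_{ij}=\kappa p_{ij}/\rho$, and Cauchy–Schwarz gives $\Xi_{ij}^2\le\kappa^2p_{ij}\sum_rr^2p_r(i,j)$. So the terms of (19) with $j\ne i$ add up to at most $\kappa\rho\sum_rr^2t_r=O(\eta^2)$. By Cauchy–Schwarz again, $|\Xi_{ii}|=\sum_{j\ne i}\Xi_{ij}=O(\eta)$. This proves (19), and also that $\|\Xi\|=O(\eta)$.

Put $K_0=\bar p-w\Xi$ and $\xi_{ij}=\Xi_{ij}/\bar p_{ij}$. If $(Y_h)$ is the Markov chain with kernel $\bar p$, then
$$K_0^l(i,j)=\mathbb E_i[\mathcal M_l;\,Y_l=j],\qquad \mathcal M_l=\prod_{h=1}^l(1-w\,\xi_{Y_{h-1}Y_h}).$$
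Since $\Xi1=0$, each factor has conditional mean $1$. By (19), its squared modulus has conditional mean at most $1+C\eta^2|w|^2$. Cauchy–Schwarz therefore gives
$$\|K_0^l\|\le b^l,\qquad\|K_0^l-\bar p^{\,l}\|\le(b^{2l}-1)^{1/2},\qquad b:=(1+C\eta^2|w|^2)^{1/2}.$$
Expanding $K^l$ in powers of $K-K_0$ and using (18), we also get
$$\|K^l-K_0^l\|\le(b+C\delta|w|^2)^l-b^l .$$

Let $s=\rho t$ and $F(w)=\exp\big(-s\rho w^2/(1+\rho w)\big)$. Then $|F(w)-1|\le e^{2\rho s|w|^2}-1$. With $y=(l+s)|w|^2$, these estimates combine to give
$$\|F(w)K(w)^l-\bar p^{\,l}\|\le C\eta(\sqrt y+y)e^{C\eta y}\le C\eta\,e^{(l+s)|w|^2/100}.\tag{20}$$
The last inequality uses that $\delta_0$ is small.

### Step 3: a contour integral

Let $\Theta(w)=e^{sw}F(w)=\exp(sw/(1+\rho w))$. Since $M'(I+M')^{-1}=M$, we have $\Theta(\bar M)=e^{tM}$.

We integrate over the circle $|1+w|=2$. It encloses the spectrum of $\bar M$. On this circle, $\|(w-\bar M)^{-1}\|\le2$ and $\|K(w)\|\le3/2$. The function $(\Theta(w)-\Theta(\bar M))(w-\bar M)^{-1}$ extends holomorphically to the inside. By (17),
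$$\frac1{2\pi i}\oint\Theta(w)\big(1+w-K(w)\big)^{-1}dw=e^{tM}\,\frac1{2\pi i}\oint(w-\bar M)^{-1}D(w)^{-1}dw=e^{tM}+O(\eta).$$
We also have
$$e^{tQ}=\frac1{2\pi i}\oint e^{sw}(1+w-\bar p)^{-1}dw.$$
Expanding both inverses in geometric series gives
$$e^{tM}-e^{tQ}=O(\eta)+\sum_{l\ge0}I_l,\qquad I_l=\frac1{2\pi i}\oint\frac{e^{sw}}{(1+w)^{l+1}}\big(F(w)K(w)^l-\bar p^{\,l}\big)\,dw .$$

On the circle, $|w|\le3$ and ${\rm Re}\,w\le1$. So (20) gives
$$\|I_l\|\le C\eta\,e^{1.09s}(e^{0.09}/2)^l.$$
If $s\le4$, the whole sum is $O(\eta)$. For any $s$, the sum over $l>10s$ is $O(\eta)$.

It remains to treat $s>4$ and $l\le10s$. Move the contour of $I_l$ to $1+w=re^{i\varphi}$, where $r=e^{1/\sqrt s}$ if $l\ge s$ and $r=e^{-1/\sqrt s}$ otherwise. Then $1/2<r<2$, and
$$s(r-1)-l\log r\le1-|l-s|/\sqrt s,$$
$${\rm Re}\,w=r-1-r(1-\cos\varphi),\qquad |w|^2=(r-1)^2+2r(1-\cos\varphi).$$
The exponent in (20) is thus at most $C+0.22\,sr(1-\cos\varphi)$. Consequently
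$$\|I_l\|\le C\eta\,e^{-|l-s|/\sqrt s}\int_{-\pi}^{\pi}e^{-0.78\,sr(1-\cos\varphi)}d\varphi\le\frac{C\eta}{\sqrt s}\,e^{-|l-s|/\sqrt s}.$$
These bounds also add up to $O(\eta)$. This proves (16), and hence (1).

### Proof of (2)

By (11) and (8),
$$I-A\pi=(I-W\pi)(I-A\pi)+O(\eta)=-LGZ(I-A\pi)+O(\eta).$$
Multiply on the left by $P_tG_\alpha$ and use $\|G_\alpha L\|\le2\alpha$. This gives $P_tG_\alpha=P_tG_\alpha A\pi+O(\alpha+\eta)$. Now apply (1) in the formula $P_tG_\alpha A=\int_0^\infty\alpha e^{-\alpha u}P_{t+u}A\,du$.

### Proof of (3)

Let $d=\min_iu_i$. The distance between $A(x,\cdot)$ and the point mass at $\Psi(x)$ is $2d(x)$. Moreover $\|P_td\|$ is nonincreasing in $t$. In view of (1), it suffices to show that $\|P_{2r}d\|=O(\eta)$ for $r=\lceil40\log(1/\delta)\rceil$.

By (7),
$$G^r=R^r+\kappa\sum_{j<r}G^{r-1-j}W\nu R^j.$$
Since $\nu_iR^jd\le\nu_iR^ju_i\le\nu_iu_i=O(\delta)$, we get $G^rd\le(1-\kappa)^r+C\delta r=O(\eta)$.

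By (9) and (10), $\|P_vA-A\|\le C\delta(1+v)$ for all $v\ge0$. The minimum is concave, so $P_vd\le d+C\delta(1+v)$. Hence $P_{2r}d\le P_ud+C\delta r$ for all $u\le2r$.

Finally, $G^r=\mathbb E P_U$, where $U$ is a sum of $r$ independent exponential variables of mean one. Chernoff's bound gives $\mathbb P(U>2r)\le(2/e)^r\le\delta$. Therefore
$$P_{2r}d\le G^rd+C\delta r+\delta=O(\eta).$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Consider two consecutive levels $k>k'$, and mark the objects of the second level with primes. We return to the original time unit.

By (8), $I-W\pi=LU_1$ and $I-A\nu=U_2L$, where $\|U_1\|,\|U_2\|\le C\tau$. By (9), both $\|L\hat A'\|$ and $\|\hat\pi'L\|$ are at most $4\gamma_{k'}$. Since $\gamma_{k'}\tau\le\delta'$, (10) gives
$$A'=A\Lambda+O(\delta'),\qquad \pi'=\Lambda'\pi+O(\delta'),\tag{21}$$
where $\Lambda=\nu\hat A'$ and $\Lambda'=\hat\pi'W$ are stochastic.

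Let the $E_i$ be $\varepsilon$-wells for $k$, and put $D_j=\{A'(\cdot,j)\ge1-\sqrt{\delta'}\}$. Define $E'_j$ as the union of those $E_i$ that meet $D_j$.

By (21), $A'(\cdot,j)$ oscillates by at most $\varepsilon+C\delta'$ on each $E_i$. So $A'(\cdot,j)\ge1-\varepsilon-C\sqrt{\delta'}$ on $E'_j$.

Also $E'_j\supset D_j\setminus\Delta$. By (a), $\pi'_j(D_j)\ge1-C\sqrt{\delta'}$, and by (21), $\pi'_j(\Delta)\le\varepsilon+C\delta'$. Thus the $E'_j$ are $(\varepsilon+C\sqrt{\delta'})$-wells. Induction, starting from (a), proves the theorem. ∎

## 7. Proof of Theorem 3

**(i)** Every space of dimension $k+1$ contains some $f\ne0$ with $\pi_i(f)=0$ for all $i$. For this $f$,
$$\|\bar P_sf\|\le\|f\|/2,\qquad \|f-\bar P_sf\|\le s\|Lf\|/2.$$
So $\gamma_{k+1}\ge1/s$.

For $\phi\in\mathbb R^k$, the function $f=\bar P_t\sum_i\phi_i1_{E_i}$ satisfies $\|f\|\ge\|\phi\|/2$ and $\|Lf\|\le2\|\phi\|/t$. So $\gamma_k\le4/t$.

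Conversely, take the wells of Theorem 1(a), and condition each $\pi_i$ on $E_i$. The first property follows from (12), which gives $\|\bar P_s-\bar P_sW\pi\|\le C\tau/s$. For $x\in E_i$, parts (b) and (d) give
$$1-\bar P_t(x,E_i)\le\bar P_t(x,\Delta)+\mathbb P_x(\ell\le t)\le C\sqrt\delta+C\tau/t+2t/\theta .$$
This is at most $1/4$ when $t=\theta/16$ and $\delta_0$ is small.

**(ii)** Let $\Pi$ be the projection (4) for $G_\alpha$. It has rank $k$. For $f$ in its range, put $g=G_\alpha f$. Then $\|g-f\|\le C\sigma\|f\|$ and $Lg=\alpha(g-f)$. Hence $\gamma_k\le C\sigma\alpha$.

For $f\in\ker\Pi$ we have $f=(G_\alpha-\Pi)(f-Lf/\alpha)$, so
$$\|f\|\le C\sigma(\|f\|+\|Lf\|/\alpha).$$
Every space of dimension $k+1$ meets $\ker\Pi$ nontrivially. Hence $\gamma_{k+1}\ge\alpha/(C\sigma)$.

**(iii)** We use the random forests of Avena and Gaudillière [17]. Choose a spanning forest with probability proportional to its weight times $\alpha^Y$, where $Y$ is its number of roots. The matrix-forest theorem [18] states two facts:

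- the normalizing constant is $\det(\alpha-L)=\prod_j(\alpha+\lambda_j)$;
- $G_\alpha(x,y)$ is the probability that the path from $x$ in the forest ends at the root $y$.

Differentiating in $\alpha$ gives
$$(G_\alpha-G_\alpha^2)(x,y)=\alpha\,\partial_\alpha G_\alpha(x,y)={\rm Cov}\big(1_{\{x\text{ has root }y\}},Y\big).$$
Let $Y'$ be an independent copy of $Y$. Since $Y$ is integer valued,
$$\|G_\alpha-G_\alpha^2\|\le\mathbb E|Y-\mathbb EY|\le\mathbb E|Y-Y'|\le\mathbb E(Y-Y')^2=2\,{\rm Var}\,Y=2\sum_j\frac{\alpha\lambda_j}{(\alpha+\lambda_j)^2}.$$

Let $a=\sum_{j\le k}|\lambda_j|$ and $b=\sum_{j>k}|\lambda_j|^{-1}$. Since ${\rm Re}\,\lambda_j\ge0$, we have $|\alpha+\lambda_j|\ge\max(\alpha,|\lambda_j|)$. The right side above is therefore at most $2(a/\alpha+b\alpha)$.

We may assume that $ab$ is small, because $\delta\le1$. Take $\alpha=\sqrt{a/b}$. Then $|\lambda_k|<\alpha<|\lambda_{k+1}|$, and (ii) applies with $\sigma\le4\sqrt{ab}$. It gives $\delta\le Cab$. ∎

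## 8. Proof of Theorem 4

**(i)** For small $a>0$, take the birth-and-death chain on $\{1,2,3\}$ with
$$L(1,2)=a,\qquad L(2,1)=1,\qquad L(2,3)=a,\qquad L(3,2)=a^2.$$
Its invariant law is proportional to $(1,a,1)$. The function $h=(0,a/(1+a),1)$ satisfies $\|Lh\|\le a^2$. Testing on the span of $1$ and $h$ gives $\gamma_2\le2a^2$. Since $\gamma_3=\|L\|\ge2$, we have $\sqrt\delta\le a$.

If $\Delta\ne\emptyset$, then $\mu(\Delta)\ge a/3$.

Otherwise one well has two states. The probability of leaving it by time $1$ is $O(a^2)$ from one of them and at least $ca$ from the other. For the wells $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$, the first of these two states is $1$, $3$ and $3$ respectively. No single law approximates both exit laws to within $o(a)$.

**(ii)** Let $E=\mathbb Z_3\times\{0,\dots,m-1\}$, with $(i,m)$ identified with $(i+1,0)$. From $(i,j)$ the chain jumps at rate $1$ to $(i,j+1)$. If $j\ge1$, it also jumps at rate $1$ to $(i,0)$. Let $a=2^{-m}$, with $m$ large.

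*The gap.* Suppose $f$ is harmonic off the three points $(i,0)$. Then $f(i,j)-f(i,0)$ doubles at each step from $j=1$ to $j=m$. Hence $\|Lf\|\le4a\|f\|$, and $\gamma_3\le4a$.

Suppose instead that $f$ vanishes at these three points. Evaluating $Lf$ at a maximum of $|f|$ gives $\|Lf\|\ge\|f\|$. Hence $1\le\gamma_4\le\|L\|=4$. It follows that $\delta\le4a$ and $\eta\le4ma$.

*A slow eigenvalue.* Let $\omega$ be the cube root of unity with positive imaginary part. Substitution shows that
$$f(i,j)=\omega^i\big(1+\lambda(2+\lambda)^j\big)$$
satisfies $Lf=\lambda f$, provided that
$$\lambda=a(\omega-1+\omega\lambda)(1+\lambda/2)^{-m}.$$
The right side is a contraction of the disc $|\lambda|\le2a$. Its fixed point satisfies
$$\lambda=a(\omega-1)\big(1-\tfrac12ma(\omega-1)+O(a)\big),\qquad\arg\lambda=\tfrac{5\pi}6-\tfrac{\sqrt3}4ma+O(a).$$

The eigenvalues of a three-state generator $Q$ lie in the sector $5\pi/6\le\arg z\le7\pi/6$. This is a case of the classical Dmitriev–Dynkin bound. Indeed,
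$${\rm tr}\,Q^2\ge\sum_iQ_{ii}^2\ge({\rm tr}\,Q)^2/3,$$
so nonreal eigenvalues $-x\pm{\rm i}y$ satisfy $y^2\le x^2/3$. The distance from $\lambda$ to this sector is at least $cma^2$.

*The lower bound.* Let $A$ and $Q$ be as in the statement, and put $\epsilon_*=\sup_t\|P_tA-Ae^{tQ}\|$. We may assume $\epsilon_*\le ma$. Take $\Phi,\Pi,H,\nu$ from Section 3, and let $M=\nu LH$ in the original time unit. The eigenvalues of $M$ are $0,\lambda,\bar\lambda$.

We have
$$\|A\phi\|\ge\|\phi\|/2,\qquad\|\Phi A-A\|\le\epsilon_*+Ca,\qquad\|\Pi-\Phi\|\le1/8.$$
Hence $\|\Pi A\phi\|\ge\|\phi\|/4$. Put $B=\nu\Pi A$. Since $HB=\Pi A$, we get $\|B\|\le2$ and $\|B^{-1}\|\le8$. The identity $\nu\Pi P_t=e^{tM}\nu\Pi$ now gives
$$\sup_t\|e^{tM}-Be^{tQ}B^{-1}\|\le C\epsilon_* .$$

Integrate against $ae^{-at}dt$. The matrices $a(a-M)^{-1}$ and $Ba(a-Q)^{-1}B^{-1}$ are bounded and differ by $O(\epsilon_*)$. So their characteristic polynomials differ by $O(\epsilon_*)$.

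The three eigenvalues of the first matrix are separated by a universal constant. By Rouché's theorem, each lies within $O(\epsilon_*)$ of an eigenvalue of the second. Thus $Q$ has an eigenvalue $\lambda+O(a\epsilon_*)$. This forces $\epsilon_*\ge cma\ge c\eta/4$. ∎

## 9. Proof of Corollary 5

In this section only, implied constants may depend on $n$.

*Time scales.* By the equivalence of norms, $\gamma_k$ is comparable to the $k$-th smallest singular value of $L$. So $\prod_{j>k}\gamma_j$ is comparable to the largest absolute value of a minor of $L$ of order $n-k$.

By the all-minors matrix-tree theorem [19], every such minor is a signed sum of weights of distinct forests with $k$ roots, and the principal minors of $-L$ of this order add up to $w_k$. Therefore $\prod_{j>k}\gamma_j\asymp w_k$, and
$$\gamma_k\asymp w_{k-1}/w_k.$$
Thus $\delta\to0$ and $\theta\asymp\theta_N(r)$ at each $k_r$, and $\|L_N\|^{-1}\ll\theta_N(1)\ll\theta_N(2)\ll\cdots$.

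*Properties along a subsequence.* Pass to a subsequence along which $A$, $\pi$ and $\theta_NQ$ converge at every level, to $A^*$, $\pi^*$ and $Q^*$. Let $E_i$ be the support of $\pi_i^*$. By (a), these sets are $o(1)$-wells. Then:

- (P1) holds by construction, and (P2) follows from the second relation in (21).
- (P3) and (P4) follow from (e).
- (P7) follows from (b).
- (P6) follows from (d) and the strong Markov property. They give the joint convergence of the successive sojourn times and wells.

For (P5), let $x,y\in E_i$ and $0<u\le t$. By (c) and (d),
$$\mathbb P_y(T_x>t\theta_N)\le\mathbb P_y(T_x\wedge S_i>u\theta_N)+\mathbb P_y(\ell\le u\theta_N)\le o(1)+O(u).$$
Let $N\to\infty$ and then $u\to0$.

*Uniqueness of the limit.* Fix $\alpha>0$. By the matrix-forest theorem, each entry of $G_{\alpha/\theta_N}$ is a ratio of two homogeneous polynomials in the rates, of equal degree and with nonnegative coefficients. By the hypothesis, it converges along the full sequence.

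By (2), the limit is $A^*\alpha(\alpha-Q^*)^{-1}\pi^*$. Letting $\alpha\to\infty$ determines the stochastic matrix $A^*\pi^*$, whose recurrent classes are the sets $E_i$. This determines $\pi^*$ and $A^*$ up to labelling. Since $\pi^*A^*=I$, the generator $Q^*$ is determined too. The limits therefore do not depend on the subsequence. ∎
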